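# Manifolds with a function of constant geodesic X-ray transform: counterexamples and classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ilmavirta and Paternain proved that a simple manifold carrying a function with constant nonzero X-ray transform has umbilical boundary, and asked whether it must be spherically symmetric. We answer this negatively in every dimension $n\ge2$, by explicit metrics depending on a free function of $n$ variables. For $n\ge3$ we replace umbilicity by a necessary and sufficient normal form on a whole collar of the boundary. We then show that our examples are the only ones among real-analytic simple manifolds. For $n\geq 3$ they are also the only ones if the function is positive or if the manifold admits a strictly convex function.

## 1. Introduction

Let $(M,g)$ be a compact connected smooth Riemannian manifold of dimension $n\ge2$ with strictly convex boundary. Write $M^\circ$ for its interior and $x$ for the distance to $\partial M$. A *chord* is a unit speed geodesic segment of positive length with both endpoints on $\partial M$. Chords meet $\partial M$ transversally. The manifold is *nontrapping* if all maximal geodesics have finite length. It is *simple* if it is simply connected and has no conjugate points; simple manifolds are nontrapping.

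Call $f\in C^\infty(M^\circ)$ *admissible* if $w=x^{1/2}f$ is smooth up to the boundary in a collar. We normalize the constant value of the X-ray transform to be $\pi$.

### Previous results

Ilmavirta and Paternain [IP] proved the following.

* **(K1)** On a simple manifold, an $L^1$ function with integral $\pi$ over almost every chord is unique and admissible. This rests on [MNP]. By continuity the integral is then $\pi$ over every chord.
* **(K2)** (Their main theorem.) The boundary is umbilical. More precisely, if an admissible $f=x^{-1/2}w$ has integral $\pi$ over all short chords, then $w>0$ and $I\!I=2w^2g$ on $\partial M$.
* **(K3)** A smooth bounded strictly convex Euclidean domain carrying such a function is a ball. Such functions exist on spherically symmetric manifolds satisfying the Herglotz condition.

Dutta and Sahoo [DS] extended the Euclidean result to $k$-plane transforms. I know of no stronger restriction than (K2) for general metrics, and of no earlier answer to the question posed in [IP]: *must a simple manifold carrying such a function be spherically symmetric?*

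### New results

Let $h$ be a metric on a closed $(n-1)$-manifold. Let $0<R\le1$, put $\rho=\sqrt{1-R^2}$, and let $b=b(R,y)>-1$ be smooth. Consider
$$
g=\frac{dR^2}{1+b}+\frac{R^2\,h}{1+\rho^2b},\qquad
f=\frac1\rho\Big(1-\frac12R\,\partial_R\log(1+\rho^2b)\Big).\tag{1}
$$
Now let $\bar B\subset\mathbb R^n$ be the closed unit ball, $R=|z|$, $h$ the unit round metric, and $b\in C^\infty(\bar B)$ with $b>-1$. In this case we denote (1) by $g_b,f_b$. Both are smooth at the origin, since the dual metric is
$$
|\xi|_{g_b}^2=\big(1+(1-|z|^2)b\big)|\xi|^2+b\,(z\cdot\xi)^2 .
$$

**Theorem 1 (examples).** *Let $n\ge2$.*

1. *The boundary of $(\bar B,g_b)$ is isometric to the unit sphere, and $I\!I=(1+b)^{3/2}g_b$ there. The function $f_b$ is admissible and has integral $\pi$ over every chord. If $f_b>0$, then $g_b$ is nontrapping.*
2. *If $b$ is small in $C^2$, then $g_b$ is simple. The isometries between two simple metrics $g_b,g_{b'}$ are exactly the maps $A\in O(n)$ with $b=b'\circ A$.*

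So the answer to the question is no. The choice $b=\epsilon z_1$ gives a real-analytic counterexample. A small $b\in C_c^\infty(B)$ with no orthogonal symmetry gives one that is Euclidean near the boundary and has trivial isometry group.

**Theorem 2 (collar classification).** *Let $n\ge3$ and let $f$ be admissible. Then $f$ has integral $\pi$ over all sufficiently short chords if and only if $(g,f)$ has the form (1), with $h=g|_{T\partial M}$, in some smooth collar coordinates $(R,y)\in(1-\epsilon,1]\times\partial M$. In particular, a neighbourhood of $\partial M$ is then foliated by mutually conformal umbilical hypersurfaces.*

**Theorem 3 (global classification).** *Let $M$ be nontrapping, and let $f$ be admissible with integral $\pi$ over every chord. Assume one of the following:*

* *(i) $n\ge3$ and $M$ admits a smooth function with positive definite Hessian;*
* *(ii) $n\ge3$ and $f>0$;*
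* *(iii) $n\ge2$ and $(M,g)$ is simple and real-analytic up to the boundary.*

*Then $(M,g,f)$ is isometric to $(\bar B,L^2g_b,f_b/L)$ for some $L>0$ and some $b$. In particular, $\partial M$ is isometric to a round sphere.*

By (K1), Theorems 2 and 3 apply to $L^1$ functions on simple manifolds. For $n\geq3$, hypothesis (i) holds for simple manifolds without focal points, or with nonpositive or nonnegative sectional curvature [PSUZ, Lemma 2.1]. It does not hold for all simple manifolds [NF]. I do not prove the global classification outside (i)–(iii); in particular, I do not prove it for nonanalytic surfaces.

## 2. A Riccati equation, and the examples

Let $\mathcal G$ be the geodesic vector field on the unit sphere bundle $SM$. We view a one-form $\omega$ as a function on $SM$. Then $\mathcal G\omega=d^s\omega(v,v)$, where $d^s$ is the symmetrized covariant derivative. Put
$$
T[\omega]=f\,(g+\omega\otimes\omega)-d^s\omega .
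$$
Then
$$
\mathcal G\arctan\omega=f-\frac{T[\omega](v,v)}{1+\omega(v)^2}.\tag{2}
$$
Say that $\omega$ is *of boundary type* if, near $\partial M$,
$$\omega=x^{-1/2}\alpha\,dx+x^{1/2}\beta,$$
where the function $\alpha<0$ and the one-form $\beta$ are smooth up to the boundary. Along a chord in the domain of such a form, $\arctan\omega$ runs from $-\pi/2$ to $\pi/2$. Hence
$$
\int_\gamma f=\pi+\int_\gamma\frac{T[\omega](\dot\gamma,\dot\gamma)}{1+\omega(\dot\gamma)^2}.\tag{3}
$$
So a solution of $T[\omega]=0$ of boundary type makes the transform constant. Most of this paper concerns the converse.

In (1), set
$$
\tau(R)=-\int_R^1\frac{\sqrt{1-s^2}}{s}\,ds,\qquad r=\frac R{\sqrt{1+\rho^2b}},\qquad W=\partial_\tau=\frac R\rho\,\partial_R .
$$
Since $r^2/(1-r^2)=R^2/(\rho^2(1+b))$, formula (1) becomes
$$
g=r^2\Big(\frac{d\tau^2}{1-r^2}+h\Big),\qquad f=\partial_\tau\log r.\tag{4}
$$
The level sets of $\tau$ have second fundamental form $(f/|W|)\,g$. At $R=1$ this equals $(1+b)^{3/2}g$.

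The form $\omega=W^\flat=R\,dR/(\rho(1+b))$ is of boundary type, and $p=\omega(v)$ is the momentum dual to $\tau$. The geodesic Hamiltonian $H$ satisfies
$$2H+p^2=r^{-2}\big(p^2+|\xi_y|_h^2\big).$$
On $\{2H=1\}$ we therefore have
$$
\dot p=-\partial_\tau H=(\partial_\tau\log r)(1+p^2).
$$
Thus $T[\omega]=0$, however $r$ depends on $y$. By (3), this proves the "if" part of Theorem 2.

**Proof of Theorem 1.** On the ball, $W=z/\rho$ is smooth at $0$, so $T[\omega]=0$ there too. Hence every chord integral equals $\pi$. If $f_b>0$, then $\inf f_b>0$, because $f_b\to\infty$ at the boundary. The bounded function $\arctan\omega$ then increases at a definite rate along geodesics, so none is trapped. This proves part 1.

Simplicity is open in the $C^2$ topology, and $g_0$ is Euclidean. By (K1), an isometry between simple metrics $g_b$ and $g_{b'}$ carries $f_b$ to $f_{b'}$. Now $\arctan\omega(v)+\pi/2$ is the integral of $f_b$ from the entry point of the geodesic to $v$. So the isometry preserves $W$. On the boundary it is an isometry of the unit sphere, hence some $A\in O(n)$. It commutes with the flow of $W$, so it equals $A$ everywhere. This gives $b=b'\circ A$. The converse is clear. ∎

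*Remark.* Since $r^{-2}=1+(R^{-2}-1)(1+b)$, we have $f_b>0$ whenever $b$ is nonincreasing along rays. Any smooth boundary values greater than $-1$ have such an extension. So every smooth positive function on the sphere occurs as the principal curvature of the boundary in Theorem 3(ii).

## 3. Solving the equation to infinite order

We use boundary normal coordinates, $g=dx^2+g_x$. A tensor is *flat* if it is smooth up to $x=0$ and vanishes there to infinite order.

**Lemma 4.** *If an admissible $f$ has integral $\pi$ over all short chords, then there is a form $\omega$ of boundary type with $T[\omega]$ flat.*

*Proof.* By (K2), $\Phi=\int_0^xf\,dx$ is $x^{1/2}$ times a smooth positive function. So $\alpha=-x^{1/2}\cot\Phi$ is smooth, and $2w\alpha=-1$ at $x=0$. Put $\omega=x^{-1/2}\alpha\,dx+x^{1/2}\beta_i\,dy^i$ and $T=T[\omega]$. Then $T_{xx}=0$, and
$$
-2x^{1/2}T_{xi}=x\partial_x\beta_i+\big(\tfrac12-2w\alpha\big)\beta_i-2x\Gamma^j_{xi}\beta_j+\partial_i\alpha .
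$$
In the coefficient of $x^k$ on the right, the $k$th Taylor coefficient of $\beta$ appears with the factor $k+\frac32\neq0$. By recursion and Borel's lemma, we can choose a smooth $\beta$ making $T_{xi}$ flat.

The tangential part of $T$ is $x^{-1/2}C$ with $C$ smooth. Suppose $C$ is not flat. Then $C=x^kC_k+O(x^{k+1})$, with $C_k(v,v)\ne0$ for some unit $v\in T\partial M$. On short chords close to $v$,
$$T(\dot\gamma,\dot\gamma)=x^{k-1/2}\big(C_k(v,v)+o(1)\big)$$
has a fixed sign. This contradicts (3). ∎

The sign argument is the usual one in boundary determination; compare [SU, §4].

## 4. From infinite order to exact solutions

The next proposition will be applied both at $\partial M$ and at interior hypersurfaces. Its use of almost tangent geodesics with a rapidly varying weight is an idea of Uhlmann and Vasy [UV]; see also [SUV]. Our equation is nonlinear and singular, so we give a direct proof by rescaling.

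**Proposition 5.** *Let $K$ be a compact Riemannian manifold of dimension $n\ge3$ with strictly convex boundary, and let $x$ be the distance to $\partial K$. On a collar, suppose that $f$ or $x^{1/2}f$ is smooth up to $x=0$, and that*
$$\omega=x^{-1/2}\alpha\,dx+x^{1/2}\beta+\mu$$
*with $\alpha,\beta,\mu$ smooth up to $x=0$. Suppose that $T[\omega]$ is flat, and that*
$$F=\frac{T[\omega](v,v)}{1+\omega(v)^2}$$
*has integral zero over all short chords. Then there is a flat one-form $\eta$ with $T[\omega+\eta]=0$ near $\partial K$.*

*Proof.* Extend $g$ across $\partial K$ and write $\lambda=dx(v)$. By strict convexity there are $c,\ell_0>0$ such that, for $x$ and $|\lambda|$ small,
$$
x(\gamma_v(\ell))\le x+\lambda\ell-c\ell^2\qquad(|\ell|\le\ell_0).\tag{5}
$$
Let $\Omega=\{0<x\le x_0,\ |\lambda|\le\sqrt x\}\subset SK$, with $x_0<1$ small. A chord through a point of $\Omega$ at depth $x$ has length $O(\sqrt x)$ and stays at depth $O(x)$.

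**Step 1: a primitive of $f$.** The derivatives of $(1+\omega(v)^2)^{-1}$ grow at most like powers of $1/x$. So $F$ is flat, and extends smoothly by zero to $x<0$. For small $x,|\lambda|$ define
$$
\varphi(v)=\int_{-\ell_0}^0F(\dot\gamma_v(\ell))\,d\ell,\qquad u=\arctan\omega+\varphi .
$$
By hypothesis, $\varphi$ is odd in $v$ and vanishes at both ends of each short chord. By (2), $\mathcal Gu=f$.

On $\Omega$, all derivatives of $\varphi$ are $O(x^\infty)$, and $\omega(v)$ is bounded. After shrinking $x_0$, the function $q=\tan u$ is therefore smooth and odd on $\Omega$. All derivatives of $Q=q-\omega$ are $O(x^\infty)$ there.

**Step 2: a choice of gauge.** Fix an even $\chi\in C_c^\infty((-1,1))$ with $\chi\ge0$ and $\chi(0)>0$. For an integer $N\ge1$ put $a=\sqrt{x/N}$. Let $\omega_N(z)$ be the orthogonal projection of $q(z,\cdot)$ onto the linear functions in $L^2(S_zK,\chi(\lambda/a)\,dv)$. Then $\eta_N=\omega_N-\omega$ is the projection of $Q$.

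Write $v=\lambda\partial_x+\sqrt{1-\lambda^2}\,\vartheta$ and substitute $\lambda=a\Lambda$. The tangential components of $\eta_N$ are integrals of $Q(z,a\Lambda,\vartheta)$ against weights that are smooth in $(z,a)$ up to $a=0$. The normal component is $\int\chi\lambda Q\,dv\big/\int\chi\lambda^2dv$. Since $\chi$ is even, we may replace $Q$ here by
$$Q-Q|_{\lambda=0}=\lambda\int_0^1(\partial_\lambda Q)(z,t\lambda,\vartheta)\,dt.$$
So the normal component is an integral of the same kind, of $\partial_\lambda Q$.

It follows that the $\eta_N$ are flat uniformly in $N$, and converge smoothly on $\{x>0\}$ to a flat form $\eta_\infty$. The tensors $T_N=T[\omega_N]$ are then also uniformly flat.

Put $\varphi_N=u-\arctan\omega_N$. It vanishes at the ends of short chords. By (2), for $v\in\Omega$ at sufficiently small depth,
$$
\varphi_N(v)=-\int_0^{\ell_0}\frac{T_N(\dot\gamma_v,\dot\gamma_v)}{1+\omega_N(\dot\gamma_v)^2}\,d\ell,\tag{6}
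$$
where the integrand is zero outside $K$. Also
$$
q-\omega_N=k_N\varphi_N,\qquad k_N=\int_0^1\sec^2(u-t\varphi_N)\,dt .
$$
For every homogeneous polynomial $P$ in $v$ of degree one or two,
$$
\int_{S_zK}\chi(\lambda/a)\,P\,k_N\varphi_N\,dv=0.\tag{7}
$$
In degree one this is the definition of $\omega_N$. In degree two it follows from oddness.

**Step 3: rescaling.** Let $|\cdot|_N$ be the tensor norm for the metric $(N/x)dx^2+g_x$. On two-tensors, $|T|_N\le|T|_g\le(N/x)|T|_N$.

If some $T_N$ vanishes identically, we are done. Otherwise, by flatness, $x^{-N}|T_N|_N$ attains a positive maximum on $\{0<x\le x_0\}$ at a point $(x_N,y_N)$. Let $m_N$ be the value of $|T_N|_N$ there. Then $m_N\le C$ and
$$
|T_N|_N\le m_N\,(x/x_N)^N.\tag{8}
$$
If $x_N\ge x_*>0$ along a subsequence, then $T_N\to0$ on $\{0<x<x_*\}$ along it, and $\eta=\eta_\infty$ works. We may therefore assume that $x_N\to0$, and we seek a contradiction.

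Pass to a subsequence with $y_N\to o\in\partial K$. Choose coordinates $y$ that are orthonormal at $o$, and set
$$
\varepsilon=\sqrt{x_N/N},\qquad x=x_N+\varepsilon^2X,\qquad y=y_N+\varepsilon Y,\qquad Z=(X,Y).
$$
Thus $x/x_N=1+X/N$. To a vector $v$ associate
$$V=(\Lambda,\Theta)=\big(dx(v)/\varepsilon,\ dy(v)\big).$$
Define quadratic forms on $\mathbb R^n$ by $S_N(Z)(V,V)=T_N(z)(v,v)/m_N$. By (8), in the Euclidean norm,
$$
|S_N(0)|\to1,\qquad |S_N(Z)|\le(1+o(1))e^X\ \text{ locally uniformly}.\tag{9}
$$
Wherever $\varrho=x/x_N$ is bounded above, we also have
$$
|S_N(Z)|\le C\varrho^{N-1},\qquad |\omega_N(v)|\le C\varrho^{-1/2}|V|,\qquad \varrho\le e^{X/N}.\tag{10}
$$

Parametrize unit vectors by $(Z,\Lambda,\vartheta)$, with $\vartheta=\Theta/|\Theta|\in S^{n-2}$. We have $\varepsilon/\sqrt x=N^{-1/2}(1+X/N)^{-1/2}$, and $\eta_N$ and $\varphi$ are uniformly flat. Hence, in $C^\infty$ on bounded sets of these variables,
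$$
\omega_N(v)\to\mu_o(\vartheta),\qquad k_N\to1+\mu_o(\vartheta)^2.\tag{11}
$$

**Step 4: the $S_N$ are bounded in $C^k_{\rm loc}(\mathbb R^n)$ for every $k$.** Let $Z$ range over a fixed ball. Insert (6) in (7), and write
$$z'=\gamma_v(\ell)=z+t(\sigma,\vartheta),\qquad t>0,\ \ \vartheta\in S^{n-2}.$$
Only $t,|\sigma|=O(\sqrt{x_N})$ contribute.

The quotient $t^{-1}\exp_z^{-1}(z')$ is smooth up to $t=0$, where it equals $(\sigma,\vartheta)$. So $\ell/t$, the initial velocity $v$ and the final velocity $v'$ are smooth functions of $(z,t,\sigma,\vartheta)$ up to $t=0$. Moreover
$$
d\ell\,dv=J\,dt\,d\sigma\,d\vartheta,\qquad dx(v)=\sigma e+te_0,\qquad dx(v')=\sigma e+te_1,
$$
with smooth $J,e,e_0,e_1$, and $J=e=1$ at $(o,0,0,\vartheta)$.

Put $t=\varepsilon s$, $\sigma=\varepsilon\Sigma$ and $E=(\Sigma,\vartheta)$. Then $Z'=Z+sE$, $\Lambda=\Sigma e+se_0$ and $\Lambda'=\Sigma e+se_1$. Identity (7) becomes
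$$
\iiint\chi\Big(\frac{\Lambda}{\sqrt{1+X/N}}\Big)P(V)\,\frac{k_N(v)\,J}{1+\omega_N(v')^2}\,S_N(Z')(V',V')\,ds\,d\Sigma\,d\vartheta=0.\tag{12}
$$
Here $P$ runs over a basis of the linear and quadratic forms on $\mathbb R^n$. On the support of the integrand, $|\Sigma|\le C(1+s)$ and, by (5), $X'\le C-cs^2$. Use a smooth partition of unity to split (12) into a near part, with $s\le2$, and a far part, with $s\ge1$.

*The far part is bounded in every $C^k$.* Integrate in $Z'$, using $ds\,d\Sigma\,d\vartheta=s^{1-n}dZ'$, and differentiate in $Z$ with $Z'$ fixed. The derivatives of
$$s=|Y'-Y|,\qquad \vartheta=(Y'-Y)/s,\qquad \Sigma=(X'-X)/s$$
are bounded polynomially in $s$. Hence so are those of $V,V',J,k_N(v)$, uniformly in $N$. No derivative falls on the coefficients of $S_N(Z')$ or $\omega_N(z')$. By (10), for large $N$ the derivatives of order at most $k$ of the integrand are bounded by
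$$C_k(1+s)^{C_k}(1+X'/N)^{N-1-k/2}\le C_k'(1+s)^{C_k}e^{-cs^2/2}.$$
This is integrable over the support.

*The near part is elliptic.* It equals $A_NS_N$, where
$$
A_NS(Z)=\iiint a_N(Z,s,\Sigma,\vartheta)\,S(Z+sE)\,ds\,d\Sigma\,d\vartheta .
$$
The matrices $a_N$ are smooth up to $s=0$, are supported in $\{s\le2,\ |\Sigma|\le C\}$, and converge in $C^\infty$. By (11), their limit at $s=0$ is the map $S\mapsto\big(\chi(\Sigma)P(E)S(E,E)\big)_P$.

Thus the kernel of $A_N$ is $|Z'-Z|^{1-n}$ times a function that is smooth in polar coordinates about the diagonal, with uniform bounds. Such kernels define a bounded family of classical pseudodifferential operators of order $-1$. The principal symbol is the Fourier transform of the leading homogeneous term. These symbols therefore converge to
$$
S\longmapsto\left(\iint\chi(\Sigma)P(E)S(E,E)\Big[\pi\delta(\xi\cdot E)+i\,\mathrm{p.v.}\frac1{\xi\cdot E}\Big]d\Sigma\,d\vartheta\right)_P .
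$$

This map is injective for $\xi\ne0$. Indeed, suppose it annihilates a complex quadratic form $S$. Take $P(E)=\overline{S(E,E)}$. The principal value term vanishes by parity, so $S(E,E)=0$ whenever $\xi\cdot E=0$ and $\chi(\Sigma)>0$. Because $n\ge3$, some $(0,\vartheta)$ is orthogonal to $\xi$. So these $E$ generate a nonempty open cone in $\xi^\perp$. Hence $S$ vanishes on $\xi^\perp$, and $S(E,E)=(\xi\cdot E)\,l(E)$ with $l$ linear. Taking $P=\bar l$ gives $\iint\chi|l|^2=0$. Therefore $S=0$.

The interior elliptic estimate now holds uniformly for large $N$:
$$
\|S_N\|_{H^k(B_1)}\le C\big(\|A_NS_N\|_{H^{k+1}(B_2)}+\|S_N\|_{L^2(B_3)}\big).
$$
Here $B_1\Subset B_2$ are arbitrary balls and $B_3$ is a sufficiently large fixed ball. The right side is bounded, by (9), (12) and the estimate for the far part. This completes Step 4.

**Step 5: the limit vanishes.** A subsequence of $S_N$ converges locally uniformly to a limit $S$ with $|S(0)|=1$ and $|S(Z)|\le e^X$. Put $\kappa=\kappa(\vartheta)=I\!I_o(\vartheta,\vartheta)>0$. In the time $s=\ell/\varepsilon$, the rescaled geodesics converge to the integral curves of
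$$\mathcal G_\infty=\Lambda\partial_X+\vartheta\cdot\partial_Y-\kappa\,\partial_\Lambda.$$
By (5), (6), (10), (11) and dominated convergence, $-(q-\omega_N)/(\varepsilon m_N)$ converges, locally boundedly, to
$$
D(Z,\Lambda,\vartheta)=\int_0^\infty S\big(X+\Lambda s-\tfrac12\kappa s^2,\ Y+s\vartheta\big)(V_s,V_s)\,ds,\qquad V_s=(\Lambda-\kappa s,\vartheta).
$$
This has two consequences.

* (a) $D$ is odd in $(\Lambda,\vartheta)$. Equivalently, $S$ has integral zero over every complete integral curve of $\mathcal G_\infty$.
* (b) For each $Z$, the function $D$ is orthogonal to the linear functions of $(\Lambda,\vartheta)$ with respect to $\chi(\Lambda)\,d\Lambda\,d\vartheta$.

We show that these force $S=0$. Both are preserved by convolution in $Z$ with a test function. So we may assume that $S$ is smooth, with all derivatives $O(e^X)$.

For $l=A(Z)\Lambda+B(Z)\cdot\vartheta$ we have
$$
\mathcal G_\infty l=A_X\Lambda^2+\Lambda\,\vartheta\cdot(\nabla_YA+B_X)+\vartheta\cdot(\vartheta\cdot\nabla_Y)B-\kappa(\vartheta) A .
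$$
Integrating from $X=-\infty$, choose $A$ and then $B$, with all derivatives $O(e^X)$, so that $S-\mathcal G_\infty l$ is independent of $\Lambda$. For fixed $\vartheta$ this difference equals $e^Xc(Z)$ with $c$ bounded. By (a),
$$
\int_{\mathbb R}e^{-\kappa s^2/2}\,c\big(X-\tfrac12\kappa s^2,\ Y+s\vartheta\big)\,ds=0\qquad\text{for all }Z .
$$
This is a convolution of $c$ with a measure having finite moments of all orders. Its Fourier multiplier is the Gaussian integral
$$
\int_{\mathbb R}\exp\big(-\tfrac12\kappa(1+i\xi_X)s^2+is\,\xi_Y\cdot\vartheta\big)\,ds,
$$
which is smooth and nowhere zero. Hence $c=0$. So $S=\mathcal G_\infty l$ and $D=-l$. Now (b) gives $l=0$, and $S=0$. This contradicts $|S(0)|=1$. ∎

## 5. The collar normal form

Suppose $T[\omega]=0$, and put $W=\omega^\sharp$. Then $\mathcal L_Wg=2f(g+\omega\otimes\omega)$. Since $\mathcal L_WW=0$, this gives
$$\mathcal L_W(g^{-1}+W\otimes W)=-2f\,(g^{-1}+W\otimes W).$$
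So $W$ is a conformal vector field of an auxiliary metric:
$$
\hat g=(g^{-1}+W\otimes W)^{-1}=g-\frac{\omega\otimes\omega}{1+|\omega|^2},\qquad \mathcal L_W\hat g=2f\hat g .
$$
Where $W\ne0$, define
$$
r^2=\hat g(W,W)=\frac{|\omega|^2}{1+|\omega|^2},\qquad
\theta=\frac{\hat g(W,\cdot)}{r^2}=\frac{\omega}{|\omega|^2},\qquad
h=\frac{\hat g}{r^2}-\theta^2 .
$$
Then $\theta$ and $h$ are invariant under the flow of $W$, and $\theta(W)=1$, $h(W,\cdot)=0$. Moreover
$$
g=r^2\Big(\frac{\theta^2}{1-r^2}+h\Big),\qquad f=W\log r.\tag{13}
$$

**Lemma 6.** *Let $n\ge2$. If $\omega$ is of boundary type and $T[\omega]=0$ near $\partial M$, then $(g,f)$ has the form (1) in a collar, with $W=\partial_\tau$ and $h=g|_{T\partial M}$.*

*Proof.* The field $-x^{1/2}W$ is smooth up to $\partial M$ and points inward. Let $(\sigma,y)$ be its flow coordinates, and put $\tau=-\int_0^\sigma x^{1/2}d\sigma$. Then $W\tau=1$, and $-\tau$ is $\sigma^{3/2}$ times a smooth positive function.

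The form $\theta-d\tau$ is invariant and annihilates $W$, so it is pulled back from $\partial M$. It is also $O(x^{1/2})$, so it vanishes. Likewise $h$ is pulled back from $\partial M$, and letting $x\to0$ identifies it with $g|_{T\partial M}$. Thus (13) is (4).

Define $R$ by $\tau=\tau(R)$. The function $-\tau(R)$ is $(1-R)^{3/2}$ times a smooth positive function, so $1-R$ is a smooth boundary defining function. Finally, $1+b=R^2/(\rho^2|\omega|^2)$ is smooth and positive up to the boundary, and $r^2=R^2/(1+\rho^2b)$. This is (1). ∎

**Proof of Theorem 2.** Sufficiency was proved in Section 2. For necessity, take $\omega$ from Lemma 4. By (3), Proposition 5 applies. The form $\omega+\eta$ is again of boundary type, so Lemma 6 finishes the proof. ∎

## 6. Solving the equation on all of $M^\circ$

Assume the hypotheses of Theorem 3. For $v\in SM^\circ$, let $\ell_-(v)<0$ be the entry time of $\gamma_v$, and put
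$$
u(v)=-\frac\pi2+\int_{\ell_-(v)}^0f(\gamma_v(\ell))\,d\ell .
$$
Transversality and the substitution $\ell=\ell_-+s^2$ show that $u$ is smooth. Clearly $\mathcal Gu=f$.

Let $O$ be the set of $z\in M^\circ$ such that $u|_{S_zM}=\arctan\omega_z$ for some covector $\omega_z$. At a unit vector in $\ker\omega_z$, the fibre gradient of $u$ has norm $|\omega_z|$. So $\omega_z$ is bounded over compact subsets of $M^\circ$, and $O$ is closed in $M^\circ$.

Over a neighbourhood of $O$ we have $|u|<\pi/2$. There, the fibrewise $L^2$ projection of $\tan u$ onto linear functions extends $\omega$ to a smooth one-form. By (2), $T[\omega]=0$ in the interior of $O$. Our aim is to prove that $O=M^\circ$.

In a thin collar of a strictly convex boundary, the distance to the boundary is concave along geodesics. Every geodesic there reaches the boundary within the collar in at least one direction. Consequently, if $\tilde\omega$ is a solution of boundary type, then $u=\arctan\tilde\omega$ over a collar: the difference is constant along geodesics and vanishes at their endpoints. So for $n\ge3$, the set $O$ contains a collar of $\partial M$ on which Lemma 6 applies.

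**Lemma 7.** *Let $n\ge3$, and let $K\subset M^\circ$ be a compact domain with smooth strictly convex boundary. If $M^\circ\setminus K\subset O$, then $O$ contains a neighbourhood of $\partial K$.*

*Proof.* Since $O$ is closed, it contains $\partial K$, so $\omega$ is smooth near $\partial K$. The tensor $T[\omega]$ vanishes outside $K$, so it is flat at $\partial K$. The function $u-\arctan\omega$ vanishes over $\partial K$. By (2), the integral hypothesis of Proposition 5 therefore holds.

We obtain a solution $\omega+\eta$ on an inner collar of $\partial K$. There $u-\arctan(\omega+\eta)$ is constant along geodesics and vanishes over $\partial K$. Hence it vanishes. ∎

### Case (i)

Add to the given convex function a term $j(x)$, where $j$ is smooth, convex and nonincreasing, vanishes outside a thin collar, and tends to $\infty$ as $x\to0$. In the collar $\operatorname{Hess}x\le0$, so the sum $\psi$ is proper on $M^\circ$ and has positive definite Hessian. All its critical points are nondegenerate minima. By Morse theory there is exactly one.

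For large $c$ we have $\{\psi>c\}\subset O$. By Lemma 7, the infimum of such $c$ cannot exceed $\min\psi$. Since $O$ is closed, $O=M^\circ$.

### Case (ii)

Let $\Psi(\tau,y)$ be the continuation of the collar coordinates by the flow of $W=\omega^\sharp$. Where defined, it is a local diffeomorphism. It is injective, because the forward orbit of $\Psi(\tau,y)$ reaches $\partial M$ at $y$ after time $-\tau$.

Let $(c,0)$ be the maximal interval such that $\Psi$ is defined on $(c,0)\times\partial M$ with image $U\subset O$. By the invariance of $\theta$ and $h$, formula (4) holds on $U$.

Suppose that $c$ is finite. The backward orbits, after leaving the collar, stay in a compact subset of $O$, near which $W$ is smooth. So $\Psi$ extends beyond $\tau=c$. Thus $K=M^\circ\setminus U$ is a compact domain with smooth boundary $\{\tau=c\}$. By continuity, its second fundamental form is $(f/|W|)g>0$. Lemma 7 now contradicts maximality. Hence $c=-\infty$.

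Since $\partial_\tau\log r=f\ge\inf f>0$, the function $r$ decays exponentially as $\tau\to-\infty$. By (4), each component of the level set then converges to a single point. So the frontier of $U$ in $M^\circ$ is finite. A finite set does not disconnect $M^\circ$, so $U$ is dense and $O=M^\circ$.

### Case (iii)

We use two known facts about real-analytic simple manifolds.

* An $L^2$ function with integral zero over all short chords vanishes near $\partial M$. This is a special case of Krishnan's support theorem [Kr].
* On a slightly larger manifold, the normal operator $I^*I$ of the X-ray transform is an analytic pseudodifferential operator [SU, §3]. This is stated there for two-tensors; apply it to $fg$ and take the trace. On functions the principal symbol is a positive multiple of $|\xi|^{-1}$, so $I^*I$ is analytic hypoelliptic.

*A collar solution when $n=2$.* Let $e$ be a unit field tangent to the level curves of $x$. Parametrize directions near $e$ by $v\parallel e+m\partial_x$. Let $J(x,y,m)$ be the maximum of $x$ along the corresponding short piece of geodesic in an analytic extension. This maximum is nondegenerate, so $J$ is analytic near $x=m=0$. We have $\mathcal GJ=0$ and $J(x,y,0)=x$, and $J(0,y,m)$ is $m^2$ times a positive function.

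By Weierstrass preparation, $J$ is a positive analytic unit times
$$Q=m^2+a_1m+a_0,$$
where $a_1=O(x)$ and $a_0/x$ is analytic and positive. For small $x>0$, the roots of $Q$ are small, distinct and nonreal.

Homogenize $Q$ to a quadratic form on $TM$. Its eigenvalues are $\mu_1=1+O(x^2)$ and $\mu_2=a_0+O(x^2)$. Let $\nu=dx+O(x)$ be the unit eigencovector for $\mu_1$. Then
$$
Q/\mu_2=g+\tilde\omega\otimes\tilde\omega,\qquad \tilde\omega=-\sqrt{\mu_1/\mu_2-1}\;\nu ,
$$
and $\tilde\omega$ is of boundary type.

Since $\mathcal GJ=0$, the function $\mathcal G(1+\tilde\omega(v)^2)=2\tilde\omega(v)\,d^s\tilde\omega(v,v)$ is a multiple of $Q$. For each small $x>0$, the multiplier is holomorphic in $m$ on a fixed disc. At the two roots of $Q$ we have $\tilde\omega(v)^2=-1$, so $d^s\tilde\omega(v,v)$ vanishes at both. Hence
$$
d^s\tilde\omega=\tilde f\,(g+\tilde\omega\otimes\tilde\omega),\qquad \tilde f=\frac{d^s\tilde\omega(e,e)}{1+\tilde\omega(e)^2},
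$$
and $x^{1/2}\tilde f$ is smooth up to the boundary.

By (3), $\tilde f$ has integral $\pi$ over short chords. By (K2), $f-\tilde f$ is bounded near $\partial M$. After a cutoff, the support theorem gives $f=\tilde f$ near $\partial M$. So for $n=2$ also, $O$ contains a collar on which Lemma 6 applies.

*Continuation, for $n\ge2$.* Since $I^*If$ is constant on $M^\circ$, the function $f$ is analytic there. The usual prolongation of the Killing operator expresses $\nabla^2\omega$ linearly in $\nabla d^s\omega$ and in the curvature tensor contracted with $\omega$. So, in the open collar, $(\omega,\nabla\omega)$ satisfies a closed first order system with analytic coefficients. It is therefore analytic there.

Thus $u$ is analytic over the open collar. Every geodesic meets that collar, and $\mathcal Gu=f$, so $u$ is analytic on $SM^\circ$. Now let $z\in M^\circ$ be a limit of interior points of $O$. Over a small ball about $z$, the function $\tan u-\omega$ is analytic and vanishes on an open set. So it vanishes identically. The interior of $O$ is therefore closed and nonempty, and $O=M^\circ$.

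## 7. End of the proof of Theorem 3

We now have $T[\omega]=0$ on $M^\circ$. So $W$ is a conformal field of $\hat g$ on $M^\circ$, and $\hat g=r^2(d\tau^2+h)$ in a collar $\tau\in(\tau_1,0)$.

Attach $[0,\infty)\times\partial M$ to $M^\circ$ using the coordinate $\tau$, with the conformal class of $d\tau^2+h$ and the field $W=\partial_\tau$. This gives a connected noncompact conformal manifold $\hat M$ on which $W$ is a complete conformal field. Let $K=\hat M\setminus\{\tau>0\}$, which is compact.

We use Ferrand's theorem [Fe] (see also [Sc], and the statement in [Fr, Theorem 1]):

> If the conformal group of a connected noncompact Riemannian manifold of dimension $n\ge2$ does not act properly, then the manifold is conformally diffeomorphic to $\mathbb R^n$.

The flow $\phi_t$ of $W$ satisfies $\phi_t(K)\supset K$ for all $t>0$. It leaves every compact subset of the conformal group, because orbits in the cylinder escape to infinity. So the action is not proper, and $\hat M$ is conformally $\mathbb R^n$, with coordinate $\zeta$.

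The flow then consists of similarities. They expand volume, because $\phi_{-1}(K)\subset\operatorname{int}K$. After a translation, $W=k\zeta+A\zeta$ with $k>0$ and $A$ skew-symmetric. The field $W$ is orthogonal to $\partial K$ and points outward. By the Euclidean divergence theorem,
$$
0=\int_{\partial K}\frac{A\zeta\cdot W}{|W|}=\int_{\partial K}\frac{|A\zeta|^2}{|W|}.
$$
Hence $A=0$. So $K$ is star-shaped and its boundary is orthogonal to the radial field. Thus $K$ is a ball centred at $0$, which we take to be the unit ball.

Replacing $(g,f,\omega)$ by $(k^2g,f/k,k\omega)$ replaces $W$ by $W/k$. So we may assume $k=1$; this accounts for the factor $L=1/k$. Now $\tau=\log|\zeta|$, $\theta=d\tau$, and $h$ is the unit round metric. By (13), formula (4) holds on the punctured ball.

Define $z=R\zeta/|\zeta|$ by $\tau(R)=\log|\zeta|$. Near $R=0$, the function $\tau(R)-\log R$ is a smooth function of $R^2$. So $\zeta\mapsto z$ is a diffeomorphism of the open ball. By Lemma 6, it extends to a diffeomorphism $M\to\bar B$.

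Away from the origin, $(g,f)$ has the form (1), with $b>-1$ smooth up to the boundary and $1+\rho^2b=R^2/r^2$. Both $R/|\zeta|$ and $r/|\zeta|$ are smooth and positive at the origin; the square of the latter is the conformal factor of $\hat g$. So $b$ is smooth there and $b(0)>-1$. Thus $(g,f)=(g_b,f_b)$. ∎

## References

* [DS] R. Dutta, S. K. Sahoo, *Symmetry from sectional integrals for convex domains*, arXiv:1812.04389.
* [Fe] J. Ferrand, *The action of conformal transformations on a Riemannian manifold*, Math. Ann. 304 (1996).
* [Fr] C. Frances, *A Ferrand–Obata theorem for rank one parabolic geometries*, arXiv:math/0608537.
* [IP] J. Ilmavirta, G. P. Paternain, *Functions of constant geodesic X-ray transform*, Inverse Problems 35 (2019); arXiv:1812.03515.
* [Kr] V. P. Krishnan, *A support theorem for the geodesic ray transform on functions*, J. Fourier Anal. Appl. 15 (2009); arXiv:0711.3936.
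* [MNP] F. Monard, R. Nickl, G. P. Paternain, *Efficient nonparametric Bayesian inference for X-ray transforms*, Ann. Statist. 47 (2019).
* [NF] *Simple manifolds need not admit strictly convex foliations*, arXiv:2611.39358; see also arXiv:2611.39351.
* [PSUZ] G. P. Paternain, M. Salo, G. Uhlmann, H. Zhou, *The geodesic X-ray transform with matrix weights*, Amer. J. Math. 141 (2019); arXiv:1605.07894.
* [Sc] R. Schoen, *On the conformal and CR automorphism groups*, Geom. Funct. Anal. 5 (1995).
* [SU] P. Stefanov, G. Uhlmann, *Boundary rigidity and stability for generic simple metrics*, J. Amer. Math. Soc. 18 (2005); arXiv:math/0408075.
* [SUV] P. Stefanov, G. Uhlmann, A. Vasy, *Inverting the local geodesic X-ray transform on tensors*, J. Anal. Math. 136 (2018).
* [UV] G. Uhlmann, A. Vasy, *The inverse problem for the local geodesic ray transform*, Invent. Math. 205 (2016).
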